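\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\DW}{\operatorname{DW}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MTSO}{\mathrm{MTSO}}
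\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\TwoVect}{2\mathbf{Vect}_\C}

\title{\textbf{Recovering Higher Flat Gerbes from\\ Extended Homotopy Quantum Field Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study how far the parallel transport homotopy quantum field theory of a flat $(n-1)$-gerbe must be extended in order to determine the gerbe on every target space. For odd $n$ we compute the required codimension exactly, in terms of the base $p$ digits of $\lfloor n/2p\rfloor$ for the odd primes $p$. For even $n$ it lies between the values in the two adjacent dimensions. It is always $n-O(\log n)$. Extending down to surfaces is always sufficient, and it is necessary for infinitely many $n$. In contrast, up to codimension four the field theory is determined by its values on closed manifolds. This applies to the theory of M\"uller and Woike. Finally, we give explicit Dijkgraaf-Witten cocycles whose field theories are trivial down to three-manifolds, but not down to surfaces.
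\end{abstract}

\tableofcontents

\section{Introduction}
A homotopy quantum field theory \cite{Tur} is a topological field theory whose bordisms carry a map to a target space $T$. The basic examples come from flat $(n-1)$-gerbes on $T$, i.e.\ from cocycles $\theta\in Z^n(T;\U(1))$. The theory associated to $\theta$ in \cite[I.2.1]{Tur} sends a closed oriented $n$-manifold $M$ with fundamental class $\mu_M$ and a map $\psi:M\to T$ to the holonomy
\begin{equation}\label{eqhol}
\langle\psi^*\theta,\mu_M\rangle\in\U(1).
\end{equation}
The main theorem of M\"uller and Woike \cite{MW} extends this theory to codimension two. It provides an invertible theory
\[
T_\theta:T\text{-}\Cob(n,n-1,n-2)\longrightarrow\TwoVect ,
\]
and they show that cohomologous cocycles give equivalent theories.

Let us say that a theory has \emph{depth} $k$ if it is defined on manifolds of dimensions $n,n-1,\dots,n-k$. As the depth grows, the parallel transport can retain more information on the gerbe. In this paper we determine which information it retains at each depth, and at which depth it becomes a complete invariant. For a prime $p$ and an integer $j\ge0$ let $\alpha_p(j)$ be the sum of the base $p$ digits of $j$, and let $r_p(j)$ be the number of non-zero digits. Put
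\begin{equation}\label{eqD}
d_p(j):=2pj-2\alpha_p(j)+r_p(j),\qquad D(n):=\max_{p\text{ odd prime}}d_p\big(\lfloor n/2p\rfloor\big).
\end{equation}

\begin{maintheorem}
Let $n\ge2$. Every cocycle $\theta\in Z^n(T;\U(1))$ gives rise to compatible invertible homotopy quantum field theories $T^k_\theta$ of all depths $1\le k\le n$, with $T^2_\theta\simeq T_\theta$. For $k\le4$ the theory $T^k_\theta$ is determined by the holonomies \eqref{eqhol}. There is an integer $\kappa(n)\le n-2$ such that $T^k_\theta$ determines the cohomology class of $\theta$ for all $T$ and $\theta$ if and only if $k\ge\kappa(n)$. It satisfies
\[
\kappa(n)=D(n)\quad\text{for odd }n,\qquad D(n-1)\le\kappa(n)\le D(n+1)\quad\text{for even }n.
\]
\end{maintheorem}

We have $\kappa(n)=0$ for $n\le6$, and the next values in odd dimensions are
\[
\begin{array}{c|ccccccccccccc}
n&7&9&11&13&15&17&19&21&23&25&27&29&31\\\hline
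\kappa(n)&5&5&9&9&13&13&17&17&21&22&25&25&26
\end{array}
\]
We do not obtain an exact formula for all even $n$. The first value left open is $\kappa(18)$.

The existence of $T^k_\theta$ is not new. It follows directly from Schommer-Pries' classification of invertible field theories \cite{SP}, and the fully extended theory is discussed in \cite{FHLT}. Our contribution is the rest of the theorem. We show that $T^k_\theta$ remembers exactly the restriction of $\theta$ to a subgroup $F_kH_n(T)\subset H_n(T)$. The upper bound for $\kappa(n)$ is then an application of integral Brown-Gitler spectra \cite{Shi,GJM,CDGM}. For the matching lower bound we construct, for every odd prime $p$ and every $j\ge1$, an integral homology class of degree $2pj+1$ which does not lie in $F_{d_p(j)-1}$.

In Section~\ref{secDW} we turn to classifying spaces of finite groups. For a family of explicit cocycles on elementary abelian groups we compute the depth at which the field theory becomes non-trivial (Proposition~\ref{propfinite}). We also deduce that the extended twisted Dijkgraaf-Witten theory of \cite{MW} depends on its twist only through the numbers \eqref{eqhol} (Proposition~\ref{propDW}).

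If only closed manifolds are used, our question is dual to Steenrod's problem of representing homology classes by oriented manifolds. Thom \cite{Tho} showed that this is possible for $n\le6$ and gave a counterexample for $n=7$. Saito, Tachikawa and Zhang \cite{STZ} recently interpreted that example as a Dijkgraaf-Witten phase which is trivial on closed manifolds, but not on simplicial complexes. Example~\ref{exthom} shows that manifolds with corners do detect this phase, starting exactly in codimension five. Rozhdestvenskii \cite{Roz} studies a different measure for the failure of representability, namely the multiple of a class that has to be taken. His extremal examples, like ours, live on infinite loop spaces. On the field theory side, Schommer-Pries \cite{SP} compares the different depths when $T$ is a point and $n\le4$, and Young \cite{You} gives an unoriented version of \cite{MW} in depth two. We are not aware of earlier work on the number $\kappa(n)$.

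\section{Invertible homotopy quantum field theories of arbitrary depth}
Throughout, $n\ge2$, spaces are replaced by CW complexes when necessary, and $\U(1)\subset\C^\times$ carry the discrete topology. Homology is integral unless coefficients are indicated. We write $H=H\Z$ for the integral Eilenberg-MacLane spectrum. For a spectrum $E$ we denote by $E_{\ge a}\to E\to E_{<a}$ the cofiber sequence separating the homotopy groups in degrees $\ge a$ from those in degrees $<a$.

\begin{definition}\label{defhqft}
For $1\le k\le n$ let $T\text{-}\Bord_{n;k}$ be the symmetric monoidal bordism $(\infty,k)$-category of \cite{SP} for the tangential structure $B\mathrm{SO}(n)\times T\to B\mathrm{O}(n)$. Its objects are closed oriented $(n-k)$-manifolds with a map to $T$. As coefficients we fix a symmetric monoidal $(\infty,k)$-category $\mathcal V_k$ with Picard groupoid $K(\C^\times,k)$, for instance Kapranov-Voevodsky $k$-vector spaces. An \emph{invertible homotopy quantum field theory of depth $k$ with target $T$} is a symmetric monoidal functor $T\text{-}\Bord_{n;k}\to\mathcal V_k$ with values in the Picard groupoid. We write $\Inv_{n;k}(T)$ for the group of equivalence classes of such theories.
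\end{definition}

\begin{remark}
For $k=1,2$ and coefficients in vector spaces or 2-vector spaces, a theory factors through the homotopy (bi)category of $T\text{-}\Bord_{n;k}$. We make the usual identification of the latter with the bordism (bi)category of \cite{Tur} or \cite{MW}, with maps on $n$-dimensional bordisms taken up to homotopy relative to the boundary. This is only needed to translate our results into the language of those references.
\end{remark}

Let $R:=\Sigma^n\MTSO(n)$ be the Thom spectrum of the virtual bundle $\mathbb R^n-\gamma_n$ over $B\mathrm{SO}(n)$, and put $E(T):=R\wedge T_+$. The case $k=1$ of the following result goes back to \cite{GMTW}.

\begin{theorem}[Schommer-Pries \cite{SP}]
The classifying space of $T\text{-}\Bord_{n;k}$ is equivalent to $\Omega^{\infty-k}(\MTSO(n)\wedge T_+)$ as an infinite loop space. Consequently,
\begin{equation}\label{eqclass}
\Inv_{n;k}(T)\cong H^n\big(E(T)_{\ge n-k};\C^\times\big)\cong\Hom\big(H_n(E(T)_{\ge n-k}),\C^\times\big).
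\end{equation}
\end{theorem}

The equivalence is given by the Pontryagin-Thom construction and is natural in $T$. Under \eqref{eqclass}, restriction to the endomorphisms of the empty manifold is pullback along $E(T)_{\ge n-k+1}\to E(T)_{\ge n-k}$. The value of a theory on a closed manifold $(M,\psi)$ is its value on the Hurewicz image of the Pontryagin-Thom class $[M,\psi]\in\pi_nE(T)$.

\section{Recovering the gerbe from its parallel transport}
This section leads up to our main result, Theorem~\ref{mainthm}. We define the theories $T^k_\theta$, reduce their comparison to a filtration of $H_n(T)$, and then bound the length of this filtration from both sides.

\subsection{Definition of the field theories}
The canonical map $R\to\MSO$ is $n$-connected and preserves Thom classes. We denote both Thom classes $R\to H$ and $\MSO\to H$ by $u$. For every spectrum $W$, the class $u$ and the multiplication of $H$ induce maps
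\[
\rho:H_n(R\wedge W)\to H_n(W),\qquad \rho:H_n(\MSO\wedge W)\to H_n(W).
\]
Let $\rho_k$ be the composite $H_n(E(T)_{\ge n-k})\to H_n(E(T))\to H_n(T)$.

\begin{definition}
Regard $\theta\in Z^n(T;\U(1))$ as a map $\Sigma^\infty T_+\to\Sigma^nH\C^\times$. The \emph{parallel transport theory} $T^k_\theta$ is the theory of depth $k$ given by
\[
E(T)_{\ge n-k}\longrightarrow R\wedge T_+\xrightarrow{\,u\wedge\theta\,}H\wedge\Sigma^nH\C^\times\longrightarrow\Sigma^nH\C^\times .
\]
Under \eqref{eqclass} it corresponds to the character $\langle\theta,\rho_k(-)\rangle$.
\end{definition}

By construction $T^k_\theta$ restricts to $T^{k-1}_\theta$. Its value on a closed manifold is \eqref{eqhol}, because $\rho$ takes the Hurewicz image of $[M,\psi]$ to $\psi_*\mu_M$.

\begin{lemma}\label{lemunique}
Suppose that an element $Z(T,\theta)\in\Inv_{n;k}(T)$ is given for all $T$ and all $\theta\in H^n(T;\U(1))$. Assume that $Z$ is compatible with pullback, is trivial when $T$ is a point, and takes the value \eqref{eqhol} on $M=S^n$. Then $Z(T,\theta)$ is the class of $T^k_\theta$. In particular, $T^1_\theta$ and $T^2_\theta$ are equivalent to the theories of \cite{Tur} and \cite{MW}.
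\end{lemma}

\begin{proof}
By naturality it suffices to consider the universal class on $K=K(\U(1),n)$. We have $E(K)\simeq R\vee(R\wedge K)$, and the second summand is $(n-1)$-connected. Hence
\[
H_n(E(K)_{\ge n-k})\cong H_n(R_{\ge n-k})\oplus H_n(K),
\]
and $\rho_k$ is the second projection. Both theories are trivial on the first summand, which comes from the base point. They also agree on the classes $[S^n,\psi]$, whose second components exhaust $H_n(K)\cong\pi_n(K)$. So they are equal.

The constructions of \cite{Tur,MW} use only the pullbacks of $\theta$ to bordisms, so they are natural in $T$. They depend only on the cohomology class of $\theta$ \cite[Section~3.4]{MW} and have the values \eqref{eqhol}. For the trivial cocycle they are trivialized by sending each generating object to $\C$ and each generating chain to $1$.
\end{proof}

\subsection{The depth filtration}
Fix a cell structure on $H$ with finite skeleta $H^{(k)}$ and $H^{(0)}=S^0$.

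\begin{definition}
For a spectrum $W$ and $k\ge0$ let $F_kH_n(W)$ be the image of
\[
\pi_n(H^{(k)}\wedge\MSO\wedge W)\longrightarrow H_n(\MSO\wedge W)\xrightarrow{\ \rho\ }H_n(W).
\]
For a space $T$ we use $W=\Sigma^\infty T_+$. For a prime $p$ let $\kappa_p(n)$ be the least $k\ge0$ such that $F_kH_n(T)_{(p)}=H_n(T)_{(p)}$ for all spaces $T$. We put $\kappa(n):=\sup_p\kappa_p(n)$.
\end{definition}

The group $F_0H_n(T)$ consists of the classes $\psi_*\mu_M$. The unit of $\MSO$ shows that $F_kH_n(W)$ contains the image of $\pi_n(H^{(k)}\wedge W)$. The filtration is natural for maps of spectra and commutes with suspension. Hence it suffices to test $\kappa_p(n)$ on finite connected complexes, we may use reduced suspension spectra, and
\begin{equation}\label{eqmono}
\kappa_p(n)\le\kappa_p(n+1).
\end{equation}
The first part of the next lemma is the standard comparison of skeletal and Postnikov filtrations, cf.\ \cite{Mau}.

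\begin{lemma}\label{lemimage}
For every spectrum $E$ the groups $\pi_n(H^{(k)}\wedge E)$ and $H_n(E_{\ge n-k})$ have the same image in $H_n(E)$. Moreover, the image of $\rho_k$ is $F_kH_n(T)$.
\end{lemma}

\begin{proof}
The cells of $H^{(k)}$ have dimension at most $k$, and those of $H/H^{(k)}$ have dimension greater than $k$. Therefore
\[
\pi_n\big(H^{(k)}\wedge E_{<n-k}\big)=0=\pi_n\big(H/H^{(k)}\wedge E_{\ge n-k}\big).
\]
So $\pi_n(H^{(k)}\wedge E_{\ge n-k})$ surjects onto both groups, which proves the first claim. Now apply it to $E(T)$. The map $\pi_n(H^{(k)}\wedge R\wedge T_+)\to\pi_n(H^{(k)}\wedge\MSO\wedge T_+)$ is onto since $R\to\MSO$ is $n$-connected, and the second claim follows.
\end{proof}

We will use the following classical facts, see \cite[Chapter~IV]{Rud}. The spectrum $\MSO_{(2)}$ is a wedge of Eilenberg-MacLane spectra. For odd $p$, the homotopy and homology groups of $\MSO_{(p)}$ are free $\Z_{(p)}$-modules concentrated in even degrees.

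\begin{lemma}\label{lemlow}
We have $\kappa_2(n)=0$, and $F_{2p-2}H_n(T)_{(p)}=F_0H_n(T)_{(p)}$ for every odd prime $p$. In particular, $F_4H_n(T)=F_0H_n(T)$.
\end{lemma}

\begin{proof}
The Thom class $u:\MSO_{(p)}\to H_{(p)}$ is a ring map. So if $H^{(k)}\to H_{(p)}$ lifts through $u$, then $F_k$ and $F_0$ agree $p$-locally. For $p=2$ the map $u$ has a section, so that $F_0$ is $2$-locally everything.

For odd $p$ and $k=2p-2$ the obstructions to a lift lie in the groups $H^{i+1}(H^{(k)};\pi_i\MSO_{(p)})$ with $i>0$ even. If $i\ge k$, they vanish for dimensional reasons. Otherwise $i+1<k$, and they vanish because $H$ has no $p$-local homology in degrees strictly between $0$ and $2p-2$.
\end{proof}

\begin{lemma}\label{lemeven}
For even $n$ we have $\kappa(n)\le n-2$. For odd $p$ and all $n\le2p$ we have $\kappa_p(n)=0$.
\end{lemma}

\begin{proof}
Let $n$ be even, let $T$ be finite, connected and pointed, and write $H_1(T)$ as a finite sum of cyclic groups $A_l$. Then $(\Sigma^\infty T)_{<2}\simeq\prod_l\Sigma HA_l$. Each component $\Sigma^\infty T\to\Sigma HA_l$ factors through $\Sigma^\infty K(A_l,1)$, and $H_n(K(A_l,1))=0$. Hence $H_n((\Sigma^\infty T)_{\ge2})\to H_n(T)$ is onto, and Lemma~\ref{lemimage} gives $F_{n-2}H_n(T)=H_n(T)$.

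For $n=2p$ this and Lemma~\ref{lemlow} give $\kappa_p(2p)=0$. The second claim now follows from \eqref{eqmono}.
\end{proof}

\subsection{The upper bound}
From now on $p$ is an odd prime. Recall from \cite{Mil} that the dual Steenrod algebra is
\[
\A_*=\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots),\qquad|\xi_i|=2p^i-2,\quad|\tau_i|=2p^i-1 .
\]
With $\chi$ denoting the conjugation, $H_*(H;\F_p)=\F_p[\chi\xi_1,\chi\xi_2,\dots]\otimes\Lambda(\chi\tau_1,\chi\tau_2,\dots)$. Give $\chi\xi_i$ and $\chi\tau_i$ the \emph{weight} $p^i$, and let weights add under multiplication. We need the following integral version of the theorem of Brown and Gitler \cite{BG}.

\begin{theorem}[\cite{GJM,CDGM}]\label{thmBG}
For $j\ge1$ there are a connective $p$-complete spectrum $B_1(j)$ and a map $B_1(j)\to H\Z_p$ with the following properties.
\begin{enumerate}
\item It identifies $H_*(B_1(j);\F_p)$ with the span of the monomials of weight at most $pj$.
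\item For every CW complex $T$ the map $B_1(j)_n(T)\to H_n(T;\Z_p)$ is onto if $n\le2p(j+1)-1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemupper}
We have $\kappa_p(n)\le d_p(\lfloor n/2p\rfloor)$.
\end{lemma}

\begin{proof}
Put $j=\lfloor n/2p\rfloor$ and $d=d_p(j)$. By Lemma~\ref{lemeven} we can assume $j\ge1$. Write $pj=\sum_{i\ge1}a_ip^i$ with $0\le a_i<p$.

Consider a monomial of maximal degree among those of weight at most $pj$. Its weight is exactly $pj$, since otherwise we could multiply it by $\chi\xi_1$. It has fewer than $p$ factors of any given index $i$. Indeed, $p$ such factors have total degree at most $p(2p^i-2)+1<2p^{i+1}-2$, so replacing them by $\chi\xi_{i+1}$ would raise the degree and keep the weight. Hence it has exactly $a_i$ factors of index $i$, at most one of which is $\chi\tau_i$. Its degree is therefore at most
\[
\sum_ia_i(2p^i-2)+r_p(j)=d .
\]
It follows that $B_1(j)$ is built from finitely many $p$-complete spheres of dimension at most $d$. The cofiber of $(H^{(d)})^\wedge_p\to H\Z_p$ is $p$-complete and $d$-connected, so $B_1(j)\to H\Z_p$ factors through $(H^{(d)})^\wedge_p$. For a finite complex $T$, Theorem~\ref{thmBG} now shows that
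\[
\pi_n(H^{(d)}\wedge T_+)\otimes\Z_p\longrightarrow H_n(T)\otimes\Z_p
\]
is onto. Thus $F_dH_n(T)_{(p)}=H_n(T)_{(p)}$.
\end{proof}

\subsection{An obstruction from Steenrod operations}
We write $\bar x$ for the mod $p$ reduction of an integral class $x$, and $\beta$ for the mod $p$ Bockstein in homology and cohomology. A class $\iota\in H^m(W;\F_p)$ defines a map
\[
\iota_*:H_{m+*}(W;\F_p)\longrightarrow\A_*,\qquad\langle a,\iota_*z\rangle=\langle a\iota,z\rangle\quad\text{for all Steenrod operations }a.
\]
By the Cartan formula, $(\iota\times\iota')_*(z\times z')=\pm\,\iota_*z\cdot\iota'_*z'$. Let $I\subset\A_*$ be the span of the monomials of positive degree in $\xi_1,\xi_2,\dots$. The next lemma refines the classical obstructions to Steenrod's problem \cite{Tho} by keeping track of the depth.

\begin{lemma}\label{lemobs}
Let $W$ be a spectrum, $\iota\in H^m(W;\F_p)$ and $x\in F_kH_n(W)$ with $k<n-m$. Then
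\[
\iota_*\bar x\in I\cdot\iota_*(\ker\beta),
\]
where the right hand side denotes the span of the products.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemimage} we have $x=\rho(c)$ for a class $c\in H_n(\MSO\wedge W)$ which comes from $(\MSO\wedge W)_{\ge n-k}$. The class $\bar u\times\iota$ has degree $m<n-k$, so it vanishes on this cover. Hence $(\bar u\times\iota)_*\bar c=0$.

The K\"unneth theorem allows us to write, $p$-locally, $c=1\times x+\sum_lb_l\times x_l$. Here the $b_l\in H_*(\MSO)_{(p)}$ have positive degree and $x_l\in H_*(W)_{(p)}$. We obtain
\[
\iota_*\bar x=\sum_l\pm\,\bar u_*\bar b_l\cdot\iota_*\bar x_l,\qquad\beta\bar x_l=0 .
\]
Since $H^*(\MSO;\F_p)$ is concentrated in even degrees, $\bar u$ is killed by the two-sided ideal generated by $\beta$. The annihilator of this ideal in $\A_*$ is $\F_p[\xi_1,\xi_2,\dots]$, so $\bar u_*\bar b_l\in I$.
\end{proof}

\subsection{The lower bound}
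Let $L=K(\Z/p,1)$, realized as a topological abelian group. Then $H^*(L;\F_p)=\Lambda(s)\otimes\F_p[t]$ with $t=\beta s$. Let $e_l\in H_l(L;\F_p)$ be the basis dual to the monomials, so that $\beta e_{2l}=\pm e_{2l-1}$. The Pontryagin product $e_1e_l$ is $\pm e_{l+1}$ for even $l$ and zero for odd $l$. By the definition of the generators of $\A_*$ in \cite{Mil},
\begin{equation}\label{eqmilnor}
s_*e_1=1,\qquad s_*e_{2p^i}=\pm\tau_i,\qquad t_*e_{2p^i}=\xi_i\qquad(i\ge0,\ \xi_0=1),
\end{equation}
and all other values of $s_*$ and $t_*$ on the $e_l$ are zero.

Choose a based loop $\gamma:S^1\to L$ representing $e_1$ and define $f_0,f_1,f_2:S^1\times L\to L$ by
\[
f_0(z,b)=\gamma(z)+b,\qquad f_1(z,b)=\gamma(z),\qquad f_2(z,b)=b.
\]
We first kill the classes $e_3,e_5,\dots$ by coning off a Hopf construction.

\begin{lemma}\label{lemX}
There are a spectrum $X$ and a map $\phi:\Sigma^\infty L\to X$ with the following properties.
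\begin{enumerate}
\item As stable maps, $\phi f_0\simeq\phi f_1+\phi f_2$.
\item $H_*(X;\F_p)$ has a basis consisting of the images of $e_1,e_2,e_4,e_6,\dots$, which we denote by the same symbols, and of classes $o_3,o_5,\dots$ of degrees $3,5,\dots$. We have $\beta e_2=\pm e_1$, and $\beta$ kills all other basis elements.
\item The classes $s$ and $t=\beta s$ extend over $X$, and $s_*o_l=t_*o_l=0$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\Sigma f_0-\Sigma f_1-\Sigma f_2$ of the group $[\Sigma(S^1\times L),\Sigma L]$ is trivial on $\Sigma(S^1\vee L)$. So it factors through a map $h:\Sigma(S^1\wedge L)\to\Sigma L$. Let $C$ be the mapping cone of $h$, put $X:=\Sigma^{-1}\Sigma^\infty C$, and let $\phi$ be the inclusion. Then (1) holds.

After desuspension, $h$ sends $[S^1]\times e_l$ to $e_1e_l$ for $l\ge1$. The cokernel of this map is spanned by $e_1,e_2,e_4,\dots$, and its kernel by the $[S^1]\times e_l$ with $l$ odd. This gives the basis in (2) and the Bocksteins of its elements of even degree. The reduced integral homology of $L$ lies in odd degrees, and that of $S^1\wedge L$ in even degrees. So the integral homology of $X$ vanishes in even degrees, and $\beta$ kills every class of odd degree. This proves (2).

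The class $s$ extends since $\phi$ is an isomorphism on $H^1(-;\F_p)$. By (2), the cohomology Bockstein vanishes on $H^{\mathrm{even}}(X;\F_p)$, which is therefore closed under all Steenrod operations. Next, $P^as=0$ for $a\ge1$. To see this, view $s$ as a class of degree two on the space $C$. For $a\ge2$ the claim holds by instability. For $a=1$ we have $P^1s=s^p=0$, because triple products of classes of positive degree vanish in the mapping cone of a map into a suspension. Thus every Steenrod operation of positive degree takes $s$ into the submodule generated by $t$, which lies in even degrees. This proves (3).
\end{proof}

\begin{lemma}\label{lemlower}
For every $j\ge1$ we have $\kappa_p(2pj+1)\ge d_p(j)$.
\end{lemma}

\begin{proof}
Put $n=2pj+1$, $\alpha=\alpha_p(j)$, $r=r_p(j)$ and $d=d_p(j)$. Use the base $p$ expansion of $pj$ to write
\[
pj=q_1+\dots+q_\alpha,\qquad q_l=p^{i_l},\quad i_l\ge1,
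\]
ordered such that $i_1,\dots,i_r$ are distinct.

Let $N=S^1\cup_{p^2}D^2$ be the Moore space for $\Z/p^2$. Let $y_1,y_2\in\widetilde H_*(N;\F_p)$ be the classes of its cells, and let $\nu\in H^1(N;\F_p)$ be dual to $y_1$. The mod $p$ Bockstein vanishes on $N$, so $\nu_*y_1=1$ and $\nu_*y_2=0$. Since $\nu^2=0$, the class $y_2$ is primitive for the diagonal. We define
\begin{align*}
W&:=N\wedge X^{\wedge\alpha},&\iota&:=\nu\times s^{\times r}\times t^{\times(\alpha-r)}\in H^m(W;\F_p),\\
e&:=e_{2q_1}\times\dots\times e_{2q_\alpha},&\omega&:=\tau_{i_1}\cdots\tau_{i_r}\,\xi_{i_{r+1}}\cdots\xi_{i_\alpha}\in\A_* .
\end{align*}
Here $m=1+2\alpha-r$, so $n-m=d$. By \eqref{eqmilnor} we have $\iota_*(y_1\times e)=\pm\omega\neq0$. Our target space is $T:=\Omega^\infty W$. We construct a class in $H_n(T)$ outside $F_{d-1}H_n(T)$ in three steps.

\medskip
\noindent\emph{Step 1. Let $J\subset\A_*$ be the span of all monomials other than $\omega$. Then}
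\begin{equation}\label{eqJ}
\iota_*(\im\beta)\subset J,\qquad I\cdot\iota_*(\ker\beta)\subset J .
\end{equation}
As a complex with differential $\beta$, the homology $H_*(X;\F_p)$ is the sum of the acyclic complex $\langle e_1,e_2\rangle$ and the part $V$ in degrees $\ge3$, on which $\beta=0$. Hence on $H_*(W;\F_p)$ we have
\[
\ker\beta=\big(\widetilde H_*(N;\F_p)\otimes V^{\otimes\alpha}\big)\oplus\im\beta ,
\]
and $\im\beta$ lies in the span of those products of basis elements which have a factor $e_1$.

By \eqref{eqmilnor} and Lemma~\ref{lemX}(3), the map $\iota_*$ sends each product of basis elements to zero or, up to sign, to a monomial. If the product has a factor $e_1$, this monomial has fewer than $r$ factors $\tau_i$. That remains true after multiplication by $I$. If the product lies in $\widetilde H_*(N;\F_p)\otimes V^{\otimes\alpha}$, the monomial has exactly $\alpha-r$ factors $\xi_i$ with $i\ge1$. After multiplication by $I$ it has more than $\alpha-r$ of them. This proves \eqref{eqJ}.

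\medskip
\noindent\emph{Step 2. Let $g:N\times L^\alpha\to T$ be adjoint to the stable map}
\[
N\times L^\alpha\longrightarrow N\wedge L^{\wedge\alpha}\xrightarrow{\,1\wedge\phi^{\wedge\alpha}\,}W .
\]
\emph{Then $z:=g_*(y_2\times e)\in H_{n+1}(T;\F_p)$ satisfies $\beta z=0$.}

The argument adapts the familiar fact that in a Hopf ring the circle product with a primitive kills decomposables, cf.\ \cite{RW}. In $N\times L^\alpha$ we have $\beta(y_2\times e)=\sum_l\pm w_l$, where $w_l$ arises from $y_2\times e$ by replacing the factor $e_{2q_l}$ in the $l$-th copy of $L$ by $e_{2q_l-1}$. Fix $l$. For $a=0,1,2$ let
\[
g_a:N\times L^{l-1}\times(S^1\times L)\times L^{\alpha-l}\longrightarrow T
\]
be obtained by applying $f_a$ to $S^1\times L$ and then applying $g$. The smash product of stable maps is additive in each variable. So Lemma~\ref{lemX}(1) gives $g_0\simeq g_1+g_2$ for the loop sum on $T$.

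Let $w$ arise from $w_l$ by replacing $e_{2q_l-1}$ by $[S^1]\times e_{2q_l-2}$. Then $g_{0*}w=\pm g_*w_l$. Since $2q_l-2>0$, both $f_1$ and $f_2$ kill $[S^1]\times e_{2q_l-2}$, so that $g_{1*}w=g_{2*}w=0$. Write the diagonal of $w$ as $w\otimes1+1\otimes w+\sum w'\otimes w''$, where $w'$ and $w''$ are cross products of positive degree. Then
\[
g_{0*}w=\sum g_{1*}w'\cdot g_{2*}w''
\]
in the Pontryagin ring of $T$. As $y_2$ is primitive, in each term one of $w'$ and $w''$ has the class of the base point as its $N$-component. Both $g_1$ and $g_2$ are constant where the $N$-coordinate is the base point, so each term vanishes. Hence $g_*w_l=0$ for all $l$, and $\beta z=0$.

\medskip
\noindent\emph{Step 3. Construction of the integral class.}
By Step 2, the class $z$ lifts to $\hat z\in H_{n+1}(T;\Z/p^2)$. Let $\delta$ be the connecting map for $0\to\Z\to\Z\to\Z/p^2\to0$ and put
\[
x:=\delta\hat z\in H_n(T),\qquad x':=\varepsilon_*x\in H_n(W),
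\]
where $\varepsilon:\Sigma^\infty T\to W$ is the counit.

The class $\varepsilon_*\hat z$ is a mod $p^2$ lift of $y_2\times e\in H_{n+1}(W;\F_p)$. We compare it with a second lift. The 2-cell of $N$ gives a lift $\hat y_2$ of $y_2$ with $\overline{\delta\hat y_2}=\pm y_1$. By Lemma~\ref{lemX}(2) we have $\beta e=0$ in $X^{\wedge\alpha}$, so $e$ has a lift $\hat e$ there. The difference $\varepsilon_*\hat z-\hat y_2\times\hat e$ is the image of a mod $p$ class $v$ under $\Z/p\hookrightarrow\Z/p^2$. Applying $\delta$ to this image and reducing mod $p$ gives $\beta v$. The Leibniz rule now yields
\[
\overline{x'}=\pm\,y_1\times e\ \pm\ y_2\times\overline{\delta\hat e}\ +\ \beta v .
\]
Since $\nu_*y_2=0$, the first inclusion in \eqref{eqJ} gives $\iota_*\overline{x'}\in\pm\omega+J$. By the second inclusion, $\iota_*\overline{x'}\notin I\cdot\iota_*(\ker\beta)$. Lemma~\ref{lemobs} shows that $x'\notin F_{d-1}H_n(W)$, and by naturality $x\notin F_{d-1}H_n(T)$. Since $p^2x=0$, this remains true after localization at $p$.
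\end{proof}

\subsection{The Main Theorem}
The preceding lemmata combine to the following result.

\begin{theorem}\label{mainthm}
Let $n\ge2$ and $1\le k\le n$.
\begin{enumerate}
\item For every space $T$ and every $\theta\in Z^n(T;\U(1))$, the theories $T^k_\theta$ are invertible homotopy quantum field theories which are compatible under restriction. The theory $T^2_\theta$ is equivalent to the theory $T_\theta$ of \cite{MW}.
\item We have $T^k_\theta\simeq T^k_{\theta'}$ if and only if $\theta$ and $\theta'$ agree on $F_kH_n(T)$. For $k\le4$ this holds if and only if they have the same holonomies \eqref{eqhol}.
\item The map $H^n(T;\U(1))\to\Inv_{n;k}(T)$, $\theta\mapsto T^k_\theta$, is injective for all $T$ if and only if $k\ge\kappa(n)$. With $D$ as in \eqref{eqD},
\[
\kappa(n)=D(n)\quad\text{for odd }n,\qquad D(n-1)\le\kappa(n)\le D(n+1)\quad\text{for even }n.
\]
\item We have $n-6-3\log_3n\le\kappa(n)\le n-2$. For odd $n$, the equality $\kappa(n)=n-2$ holds if and only if $n=2p^i+1$ with $p$ an odd prime and $i\ge1$.
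\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from the construction and Lemma~\ref{lemunique}. Part (2) follows from \eqref{eqclass} and Lemmata~\ref{lemimage} and~\ref{lemlow}.

We have $H^n(T;\U(1))=\Hom(H_n(T),\U(1))$, and characters separate the elements of an abelian group. So by (2), the map in (3) is injective if and only if $F_kH_n(T)=H_n(T)$. This holds for all $T$ exactly when $k\ge\kappa(n)$. The prime $2$ does not contribute by Lemma~\ref{lemlow}. For odd $p$, Lemmata~\ref{lemupper} and~\ref{lemlower} together with \eqref{eqmono} give
\begin{equation}\label{eqsandwich}
d_p\big(\lfloor(n-1)/2p\rfloor\big)\le\kappa_p(n)\le d_p\big(\lfloor n/2p\rfloor\big).
\end{equation}
The two bounds coincide unless $2p$ divides $n$. In particular they coincide for odd $n$. For even $n$ we have $D(n)=D(n+1)$. Taking the maximum over $p$ proves (3).

For even $n$ the upper bound in (4) is Lemma~\ref{lemeven}. For odd $n$ and $j=\lfloor n/2p\rfloor\ge1$ we have $d_p(j)\le2pj-1\le n-2$. Both are equalities exactly when $\alpha_p(j)=1$ and $n=2pj+1$. For the lower bound use \eqref{eqsandwich} with $p=3$ and $j=\lfloor(n-1)/6\rfloor$. Then $6j\ge n-6$. Moreover, $j$ has at most $\log_3n$ non-zero digits, each of which contributes at most $3$ to $2\alpha_3(j)-r_3(j)$.
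\end{proof}

\begin{remark}
By \eqref{eqsandwich} and Lemma~\ref{lemeven}, we have $\kappa(n)=D(n-1)$ whenever $n$ is a power of two or twice a prime. Together with $D(11)=D(13)$ this settles all even $n\le16$. For $n=18$ we only obtain $13\le\kappa(18)\le16$.
\end{remark}

\begin{remark}
The theorem refers to the coefficients fixed in Definition~\ref{defhqft}, which continue those of \cite{Tur,MW}. Theories that are inequivalent here can become equivalent after the Picard groupoid of the coefficients is enlarged.
\end{remark}

\section{Aspherical targets and twisted Dijkgraaf-Witten theories}\label{secDW}
The number $\kappa(n)$ does not change if only aspherical targets are allowed. Indeed, every connected space receives a homology isomorphism from an aspherical space \cite{KT}. Such a map is a stable equivalence and so identifies the depth filtrations. The groups obtained in this way are in general infinite.

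For a finite group $G$ and $T=BG$ we write $Z^k_\theta$ instead of $T^k_\theta$. This is the classical Dijkgraaf-Witten theory of depth $k$. We now show that the value $d_p(j)$ is already attained by an elementary abelian group if all base $p$ digits of $j$ are $0$ or $1$. Recall from \cite{Mil} that, for distinct indices, the product $Q_{i_1}\cdots Q_{i_r}$ of Milnor operations is up to sign dual to $\tau_{i_1}\cdots\tau_{i_r}$ with respect to the monomial basis of $\A_*$.

\begin{proposition}\label{propfinite}
Let $p$ be an odd prime, $r\ge1$, $1\le i_1<\dots<i_r$ and $n=2(p^{i_1}+\dots+p^{i_r})+1$. Let $G=(\Z/p)^{r+1}$, with standard basis $s_0,\dots,s_r$ of $H^1(BG;\F_p)$. Let $\theta\in H^n(BG;\U(1))$ be the image of
\[
Q_{i_1}\cdots Q_{i_r}(s_0s_1\cdots s_r)
\]
under $\Z/p\hookrightarrow\U(1)$. Then $Z^k_\theta$ is trivial if and only if $k\le n-r-2$.
\end{proposition}

\begin{proof}
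Put $\iota=s_0\cdots s_r$, a class of degree $r+1$. Let $k\le n-r-2$ and $x\in F_kH_n(BG)$. Lemma~\ref{lemobs} gives $\iota_*\bar x\in I\cdot\A_*$, and $Q_{i_1}\cdots Q_{i_r}$ vanishes on this subspace. So $\theta$ is trivial on $x$, and $Z^k_\theta$ is trivial by Theorem~\ref{mainthm}(2).

Now let $x\in H_n(BG)$ be the integral Bockstein of $e_2\times e_{2p^{i_1}}\times\dots\times e_{2p^{i_r}}$. By \eqref{eqmilnor}, the only summand of $\bar x$ not killed by $\iota_*$ is the one beginning with $e_1$. Hence $\iota_*\bar x=\pm\tau_{i_1}\cdots\tau_{i_r}$ and $\langle\theta,x\rangle\neq1$. Lemma~\ref{lemupper} gives $\kappa_p(n)\le n-r-1$. As $H_n(BG)$ is a $p$-group, $x$ lies in $F_{n-r-1}H_n(BG)$. So $Z^k_\theta$ is non-trivial for $k\ge n-r-1$.
\end{proof}

\begin{example}\label{exthom}
For $r=1$ and $q=p^i$ we obtain, in dimension $n=2q+1$, the class
\[
\theta=\exp\left(\frac{2\pi\sqrt{-1}}{p}\big((\beta s_0)^q s_1-s_0(\beta s_1)^q\big)\right)
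\]
for the group $\Z/p\times\Z/p$. Its field theory is trivial when extended down to three-manifolds and non-trivial when extended down to surfaces. For $q=3$ this is the class considered in \cite{STZ}, following \cite{Tho}. It is invisible in codimension at most four and is detected in codimension five.
\end{example}

The twisted Dijkgraaf-Witten theory $\DW_\theta:\Cob(n,n-1,n-2)\to\TwoVect$ is defined in \cite[Section~5]{MW} by applying the orbifold functor of \cite{SW} to $Z^2_\theta$.

\begin{proposition}\label{propDW}
Let $G$ be a finite group. If $\theta,\theta'\in H^n(BG;\U(1))$ have the same holonomies \eqref{eqhol}, then $\DW_\theta\simeq\DW_{\theta'}$ as extended topological field theories. In particular, the non-zero twists of Proposition~\ref{propfinite} give theories equivalent to the untwisted one.
\end{proposition}

\begin{proof}
Theorem~\ref{mainthm}(2) gives $Z^2_\theta\simeq Z^2_{\theta'}$, and the orbifold functor preserves equivalences. The last claim follows since $n-r-2\ge2$ in Proposition~\ref{propfinite}.
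\end{proof}

\end{document}
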